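\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\newcommand{\EF}{\mathsf{EF}}
\newcommand{\Fp}{\mathsf{F}^{-1}}
\newcommand{\TL}{\mathrm{TL}_d}
\newcommand{\FO}{\mathrm{FO}^2}
\newcommand{\true}{\mathit{true}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Top}{\mathrm{top}}

\begin{document}

\title[Two-way temporal logic over infinite trees]{Two-way unary temporal logic and two-variable logic over infinite trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a temporal logic on finite and infinite trees whose operators move to a descendant or to an ancestor, in a prescribed direction. We show how to decide whether two regular tree languages can be separated by a formula of this logic, and hence whether a regular language is definable in it. The result covers $\EF+\Fp$ on trees of countable branching. It also covers two-variable logic with the descendant and sibling orders on trees of bounded degree, such as the infinite binary tree. The algorithm computes a greatest fixpoint, and is based on the antichain composition principle.
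\end{abstract}
\maketitle

\section{Introduction}

A logic has \emph{decidable separation} if there is an algorithm for the following question: given two regular languages, is some formula of the logic true on all members of the first and false on all members of the second? When the second language is the complement of the first, this asks whether the first is definable. An algorithm for separation therefore gives a decidable characterization of the logic.

For words, one of the best understood cases is the temporal logic with the operators ``sometime in the future'' and ``sometime in the past''. It has the expressive power of two-variable first-order logic with order~\cite{evw}. Definability was shown decidable by Th\'erien and Wilke~\cite{tw}, and separation is decidable as well~\cite{prz,covering}.

For finite trees, the corresponding logic is $\EF+\Fp$, whose operators move to a proper descendant and to a proper ancestor. Boja\'nczyk~\cite{boj} gave a decidable characterization on unranked trees, and Place~\cite{place} gave one on ranked trees. Place and Segoufin~\cite{ps} decided definability in $\FO(<_v,<_h)$, two-variable logic with the descendant and sibling orders. Separation has been solved for piecewise testable tree languages~\cite{gs}.

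For infinite trees there are few results of this kind. Definability is decidable for modal logic~\cite{otto}, for the future logic $\EF$~\cite{bi} and its counting variant~\cite{bl}, and for boolean combinations of open sets~\cite{bp}. Separation is decidable for modal logic~\cite{jk1,jk2}, whose formulas see only a bounded prefix of the tree. The common fragment of LTL and CTL with past was recently shown decidable~\cite{pctl}, but there the input is a linear-time property. To our knowledge, no algorithm was known over infinite trees, even for definability, either for $\EF+\Fp$ or for a two-variable logic with the descendant order.

In this paper we give such algorithms, and they solve separation. Trees may be finite or infinite, and \emph{regular} means definable in monadic second-order logic (MSO).

\begin{thm}\label{thm:intro}
In each of the following cases one can decide whether two regular tree languages are separable, and compute a separating formula if there is one.
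\begin{enumerate}
\item The logic $\EF+\Fp$, on trees of countable branching.
\item Two-variable logic with the relations ``$y$ is in the $i$-th subtree of $x$'', on ranked trees.
\item The logic $\FO(<_v,<_h)$, on ordered trees of a given bounded degree.
\end{enumerate}
In the last two cases, counting quantifiers may be allowed.
\end{thm}

The proof is built on the central device of~\cite{boj}, the \emph{antichain composition principle}: one cuts a tree along a definable antichain, studies the parts separately, and records each removed part in a label. Two cuts are used in~\cite{boj}. One is made at the topmost occurrences of a label, and the other isolates the subtrees that lie low in a reachability order. They drive an induction whose base case is settled by algebraic identities.

We keep versions of both cuts and discard the induction. The observation is that a cut pays for the innermost operator of a formula. If the parts cannot be distinguished with $n$ nested operators, then neither can the whole trees, even with free use of the test that defined the cut. The ability to go on cutting forever is thus evidence of inseparability, and this suggests a greatest fixpoint. The obstacle is that every cut creates new labels. We show in Lemma~\ref{lem:two} that labels can be reused, so that a fixed finite alphabet is enough. As is usual for separation, we work with sets of types, known for words as pointlike sets~\cite{almeida,covering}.

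Section~\ref{sec:why} motivates the setting, and Sections~\ref{sec:defs} and~\ref{sec:sketches} contain the definitions. The characterization behind the algorithm is Theorem~\ref{thm:main}, which is proved in Sections~\ref{sec:correct} and~\ref{sec:complete}. Section~\ref{sec:fo2} deduces the results on two-variable logic.

\section{Why infinite trees, and why directions}\label{sec:why}

\subsection{Branching time}
The behaviour of a reactive system is an infinite tree, and $\EF+\Fp$ is the basic tense logic of such trees. For instance,
\[
\neg\EF(\mathit{grant}\land\neg\Fp\mathit{request})\ \land\ \neg\EF(\mathit{request}\land\neg\EF\,\mathit{grant})
\]
says that, below the root, every grant was requested and every request can still be granted. Formulas of CTL* and of the $\mu$-calculus define regular languages. Theorem~\ref{thm:intro} therefore decides whether such a formula can be rewritten, over computation trees, in this simple form.

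The characterization for finite trees does not carry over. Consider the forests without infinite paths. Their syntactic algebra has two forest types, and every context acts either as the identity or as the constant ``there is an infinite path''. All the identities of~\cite{boj} hold. Yet the property is not definable. Take a path with $2n+1$ nodes, and an infinite path in which every node of depth at least $n$ has an extra branch of $n$ nodes. A routine game argument shows that these trees agree on all formulas with $n$ nested operators.

\subsection{Two variables}
On the infinite binary tree it is natural to distinguish left from right. We therefore index both operators by a direction. This makes the logic strong enough to talk about incomparable nodes, to count, and to simulate the sibling order. A single theorem will then give all three parts of Theorem~\ref{thm:intro}.

\section{Basic definitions}\label{sec:defs}

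\subsection{Trees and forests}
Fix $d\ge1$. The numbers $1,\dots,d$ are called \emph{directions}. A \emph{forest} is a sequence of trees of length at most $\omega$, possibly empty. Every node $x$ of a tree has a label from a finite alphabet, and $d$ \emph{slots} $(x,1),\dots,(x,d)$. Each slot holds a forest, whose roots are children of $x$. Paths may be infinite, but every node has finitely many ancestors. A tree is identified with a forest of length one. It is \emph{ranked} if each slot holds at most one tree. For $d=1$ we get ordinary unranked trees.

If $x$ is a node of a forest $f$, then $f(x,i)$ is the forest in the slot $(x,i)$. We write $x<_iy$ when $y$ is a node of $f(x,i)$. We then call $x$ an \emph{$i$-ancestor} of $y$, and $y$ an \emph{$i$-descendant} of $x$. A forest, or a slot, \emph{contains} a label if one of its nodes has that label.

A sentence of MSO may use the labels, the relations $<_i$, and the left-to-right order on the roots of $f$ and on the roots of each $f(x,i)$. The finite trees, the finitely branching trees and the ranked trees form regular languages. Our results can be restricted to any of these classes by intersecting the input languages with it.

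\subsection{The logic}
The formulas of $\TL$ are evaluated in nodes, and are built as follows.
\begin{itemize}
\item A label is a formula, true in the nodes that carry it. A set of labels stands for the disjunction of its elements.
\item Boolean combinations of formulas are formulas.
\item $\EF_i\varphi$ says that some $i$-descendant satisfies $\varphi$, and $\Fp_i\varphi$ says that some $i$-ancestor satisfies $\varphi$.
\end{itemize}
A tree satisfies a formula if its root does. For $d=1$ this is $\EF+\Fp$. The \emph{depth} of a formula is the nesting depth of its temporal operators. Up to equivalence, there are finitely many formulas of each depth.

We write $f\equiv_ng$ if every formula of depth at most $n$ that holds in some node of one of the forests $f,g$ holds in some node of the other. This equivalence has finitely many classes, and it is preserved by applying a function to the labels. Note that $f\equiv_0g$ means that $f$ and $g$ contain the same labels.

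\begin{lem}\label{lem:sep}
Tree languages $L_1,L_2$ are separable in $\TL$ if and only if, for some $n$, there are no $t_1\in L_1$ and $t_2\in L_2$ with $t_1\equiv_nt_2$. For any such $n$, there is a separating formula of depth at most $n+1$.
\end{lem}
\begin{proof}
Among trees, each $\equiv_n$-class is defined by a boolean combination of formulas $\varphi\lor\bigvee_i\EF_i\varphi$ with $\varphi$ of depth at most $n$. Given $n$ as in the statement, take the union of the classes that meet $L_1$. Conversely, if $\varphi$ separates, then $\varphi\land\neg\bigvee_i\Fp_i\true$ holds somewhere in each tree of $L_1$, and nowhere in the trees of $L_2$.
\end{proof}

\subsection{Antichain composition principle}
We need a quantitative form of the principle from~\cite{boj}. A \emph{marking} is a tuple of formulas $\mu_1,\dots,\mu_d$ of depth at most one. A slot $(x,i)$ is \emph{marked} if $x$ satisfies $\mu_i$. A \emph{top node} is a node that does not lie in any marked slot. The marked slots of top nodes form an antichain, and every node that is not a top node lies in exactly one of them.

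Let $\Top_n(f)$ be the forest of top nodes of $f$, relabelled as follows. The new label of $x$ consists of its old label, the set $I$ of directions $i$ such that $(x,i)$ is marked, and the $\equiv_n$-class of $f(x,i)$ for each $i\in I$.

\begin{lem}[Antichain composition principle]\label{lem:antichain}
If $f\equiv_{2n+3}g$, then $\Top_n(f)\equiv_n\Top_n(g)$.
\end{lem}
\begin{proof}
The top nodes are defined by $\tau=\neg\bigvee_i\Fp_i\mu_i$, which has depth at most two.

For $\psi$ of depth at most $n$, obtain $\psi'$ by recursively replacing each $\Fp_j\chi$ with $\Fp_j(\neg\tau\land\chi)$. The depth of $\psi'$ is at most $n+2$. Let $(x,i)$ be a marked slot of a top node, and let $y$ lie in it. The ancestors of $y$ that satisfy $\neg\tau$ are exactly those in $f(x,i)$. So $\psi$ holds in $y$ within $f(x,i)$ if and only if $\psi'$ holds in $y$ within $f$. Hence the class of $f(x,i)$ is determined by the truth values in $x$ of the formulas $\EF_i\psi'$. It follows that each new label is defined, on top nodes, by a formula of depth at most $n+3$.

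Now let $\varphi$ be a formula of depth at most $n$ over the new labels. Recursively replace each $\EF_j\chi$ with $\EF_j(\tau\land\chi)$, and each new label with its definition. The result $\varphi'$ has depth at most $2n+3$. The formula $\varphi$ holds somewhere in $\Top_n(f)$ if and only if $\tau\land\varphi'$ holds somewhere in $f$, and likewise for $g$.
\end{proof}

\section{Forest types and sketches}\label{sec:sketches}

\subsection{Forest types}
Fix an alphabet $A$ and a number $r$. The \emph{type} of a forest over $A$ is the set of MSO sentences of quantifier depth at most $r$ that it satisfies. Let $H$ be the finite set of types of forests. We use two standard facts.

\begin{fact}[Rabin~\cite{rabin}]\label{fact:rabin}
It is decidable whether an MSO sentence is true in some forest.
\end{fact}

This is Rabin's theorem, applied to the first-child, next-sibling encoding. In particular we can compute $H$, with each type represented by a sentence that defines it.

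\begin{fact}[Composition, see~\cite{shelah}]\label{fact:comp}
Choose any set of slots in a forest, none of them lying inside another. If the forest in each chosen slot is replaced by a forest of the same type, then the type of the whole forest does not change.
\end{fact}

Indeed, a node outside a slot is related in the same way to all the nodes inside it. Duplicator can therefore play the MSO game separately in each chosen slot, and by the identity elsewhere.

\subsection{Sketches}
We now introduce forests from which some parts have been removed. A \emph{sort} is a tuple $(a,S_1,\dots,S_d)$, where $a\in A$ and each $S_i$ is either the symbol $\Box$ or a nonempty subset of $H$. Slot $i$ is \emph{open} if $S_i=\Box$, and otherwise it is \emph{closed by $S_i$}. A \emph{letter} is a sort together with a copy number, $0$ or $1$. Thus there are exactly two letters of each sort. Let $\Lambda$ be the set of letters. We identify $a\in A$ with copy $0$ of $(a,\Box,\dots,\Box)$.

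A \emph{sketch} is a forest over $\Lambda$ whose closed slots are empty, together with a \emph{hidden type} for each closed slot. The hidden type must belong to the set that closes the slot. Formulas, and the relations $\equiv_n$, see the letters but not the hidden types.

A \emph{completion} of a sketch is obtained by replacing each letter with its component in $A$, and filling each closed slot with a forest of its hidden type. By Fact~\ref{fact:comp}, all completions have the same type. We call it the \emph{value} of the sketch.

\subsection{Specifications}
Let $D\subseteq\Lambda$ and let $\Y$ be a family of subsets of $\Lambda$. A sketch $f$ \emph{satisfies} $(D,\Y)$ if
\begin{itemize}
\item all its letters are in $D$; and
\item for each $Y\in\Y$, the forest $f$ and each of its open slots contain a letter from $Y$.
\end{itemize}
In that case, the sketch in any open slot of $f$ satisfies $(D,\Y)$ too.

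A \emph{specification} is a triple $\sigma=(S,D,\Y)$ with $\emptyset\ne S\subseteq H$. There are finitely many specifications. A \emph{realization} of $\sigma$ is a family of sketches $(f_h)_{h\in S}$ such that $f_h$ has value $h$ and satisfies $(D,\Y)$. We say that $\sigma$ is \emph{$n$-realizable} if it has a realization whose members are pairwise $\equiv_n$-equivalent.

\begin{lem}\label{lem:zero}
It is decidable whether a specification is $0$-realizable.
\end{lem}
\begin{proof}
We look for a set $C\subseteq D$ such that each $h\in S$ is the value of a sketch that satisfies $(D,\Y)$ and contains exactly the letters in $C$. An MSO sentence can say that a forest has type $h$ and is a completion of such a sketch. It guesses the nodes of the sketch and their letters, and checks by relativization that the forest in each closed slot has an allowed type. Now use Fact~\ref{fact:rabin}.
\end{proof}

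\section{The cuts and the main result}\label{sec:main}

A \emph{cut} is a marking over $\Lambda$ of one of the following two kinds.
\begin{itemize}
\item For $z\in\Lambda$, the \emph{descendant cut} ${\downarrow}z$ marks the open slots that do not contain $z$.
\item For $Z\subseteq\Lambda$ and a direction $i$, the \emph{ancestor cut} ${\uparrow}(Z,i)$ marks the slot $(x,i)$ if it is open and the letter of $x$ is in $Z$.
\end{itemize}
We next describe, by finite data, what a cut can do to a specification $\sigma=(S,D,\Y)$.

Consider a set $E\subseteq\Lambda$ and a function $\pi:E\to D$, such that the sort of each $\ell\in E$ is obtained from the sort of $\pi(\ell)$ by closing zero or more open slots. These slots are the \emph{fresh slots} of $\ell$. A letter is \emph{fresh} if it has a fresh slot. Put
\[
Y^+=\{\ell\in E:\ \ell\text{ is fresh or }\pi(\ell)\in Y\},\qquad \Y^+=\{Y^+:Y\in\Y\}.
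\]
A \emph{decomposition} of $\sigma$ along a cut is such a pair $(E,\pi)$. It has one \emph{top part}, and one \emph{bottom part} for each set $T$ that closes a fresh slot of some letter in $E$. The parts are the following specifications.
\[
\begin{array}{c|c|c}
\text{cut}&\text{top part}&\text{bottom parts}\\\hline
{\uparrow}(Z,i)&(S,\ E,\ \Y^+)&(T,\ D,\ \Y)\\
{\downarrow}z&(S,\ E,\ \Y^+\cup\{\pi^{-1}(z)\})&(T,\ D\setminus\{z\},\ \Y)
\end{array}
\]
For ${\uparrow}(Z,i)$ we require in addition:
\begin{equation}\label{eq:up}
\parbox{0.82\textwidth}{if $\pi(\ell)\in Z$ and slot $i$ of $\pi(\ell)$ is open, then $i$ is the unique fresh slot of $\ell$; otherwise $\ell$ is not fresh.}
\end{equation}
For ${\downarrow}z$ we also allow a \emph{trivial decomposition}, whose only part is $(S,D\setminus\{z\},\Y)$.

A set $J$ of specifications is \emph{stable} if every $\sigma\in J$ is $0$-realizable and has, along every cut, a decomposition with all parts in $J$. A union of stable sets is stable, so there is a largest one.

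\begin{thm}\label{thm:main}
A specification is $n$-realizable for every $n$ if and only if it belongs to the largest stable set.
\end{thm}

\begin{cor}\label{cor:dec}
It is decidable whether two regular tree languages are separable in $\TL$. If they are, a separating formula can be computed.
\end{cor}
\begin{proof}
Let $r$ bound the quantifier depth of sentences that define $L_1$ and $L_2$ among all forests. Then both languages are unions of types. The sketches satisfying $(A,\emptyset)$ are exactly the forests over $A$, and $H$ is finite. So by Lemma~\ref{lem:sep} and Theorem~\ref{thm:main}, the languages are inseparable if and only if the largest stable set contains some
\[
(\{h_1,h_2\},A,\emptyset),\qquad\text{with $h_j$ the type of a tree in $L_j$.}
\]
To compute that set, start from the $0$-realizable specifications, using Lemma~\ref{lem:zero}. Repeatedly delete any specification that, along some cut, has no decomposition into surviving parts. This is effective, since there are finitely many cuts and decompositions.

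If a separating formula exists, we find one by enumerating formulas and testing each with Fact~\ref{fact:rabin}.
\end{proof}

It remains to prove Theorem~\ref{thm:main}. Section~\ref{sec:correct} gives the ``if'' implication, and Section~\ref{sec:complete} the ``only if'' implication.

\section{Correctness}\label{sec:correct}

Throughout this section, $J$ is a stable set.

\begin{prop}\label{prop:correct}
Every member of $J$ is $n$-realizable for every $n$.
\end{prop}

We first divide the step from $n$ to $n+1$ into smaller steps. We then study how realizations of the parts of a decomposition are glued together. Finally, we make each small step by gluing along a suitable cut.

\subsection{Tests}
A \emph{test} is a formula $\EF_iZ$ or $\Fp_iZ$ with $Z\subseteq\Lambda$. For a set $\Phi$ of tests, the \emph{$\Phi$-depth} of a formula is defined like its depth, except that the members of $\Phi$ count as having depth zero.

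The \emph{$(n,\Phi)$-theory} of a node is the set of formulas of $\Phi$-depth at most $n$ that hold in it. There are finitely many such theories, and each is expressed by one of its formulas. Hence the $(n+1,\Phi)$-theory of a node determines, for each $j$, the set of $(n,\Phi)$-theories of its $j$-descendants, and likewise for its $j$-ancestors.

An \emph{$(n,\Phi)$-realization} is a realization in all of whose members the same $(n,\Phi)$-theories occur. Consider the statement
\begin{quote}
$P(n,k)$: for every set $\Phi$ of at most $k$ tests, every member of $J$ has an $(n,\Phi)$-realization.
\end{quote}

\begin{lem}\label{lem:step}
$P(n,k)$ implies $P(n,k+1)$.
\end{lem}

Proposition~\ref{prop:correct} follows from this lemma. Indeed, it asserts $P(n,0)$ for all $n$, and $P(0,0)$ is part of stability. Assume $P(n,0)$. The lemma gives $P(n,k)$ for all $k$, so we may take $\Phi$ to be the set of all tests. Every formula of depth one is equivalent to a boolean combination of letters and tests. Hence every formula of depth $n+1$ is equivalent to one of $\Phi$-depth at most $n$, and $P(n+1,0)$ holds.

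\subsection{Gluing}
Fix a nontrivial decomposition $(E,\pi)$ of $\sigma=(S,D,\Y)$. Suppose we have a realization $(p_h)_{h\in S}$ of the top part, and a realization $(g^T_h)_{h\in T}$ of each bottom part.

We build a sketch $f_h$ from $p_h$. Each letter $\ell$ is replaced by $\pi(\ell)$, which reopens the fresh slots. A fresh slot that was closed by $T$ and had hidden type $h'$ is filled with $g^T_{h'}$. In this section, the nodes that come from $p_h$ are called \emph{top nodes}, and the others \emph{bottom nodes}.

\begin{lem}\label{lem:glue}
The family $(f_h)_{h\in S}$ is a realization of $\sigma$.
\end{lem}
\begin{proof}
A completion of $f_h$ is also a completion of $p_h$, so $f_h$ has value $h$. Its letters are in $D$. Let $Y\in\Y$. The sketches $g^T_{h'}$ satisfy $\Y$, so each open slot of a bottom node contains a letter from $Y$, and so does each reopened slot.

What remains is the whole forest, and the slots that were open in $p_h$. In $p_h$, each of these contains a node with a letter from $Y^+$. In $f_h$, this node either has a letter from $Y$, or has a reopened slot, which contains such a letter.
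\end{proof}

Assume from now on that $(p_h)$ is an $(n,\Psi)$-realization, and that each $(g^T_h)$ is an $(n,\Psi')$-realization, for some sets of tests $\Psi$ and $\Psi'$. In particular, the set $C^T$ of letters contained in $g^T_h$ does not depend on $h$.

For $m\le n$, we define the \emph{$m$-description} of a node $y$ of $f_h$.
\begin{itemize}
\item If $y$ is a top node, it is the $(m,\Psi)$-theory of $y$ in $p_h$.
\item If $y$ lies in the sketch $g$ that fills a fresh slot $(x,i)$, it is the triple consisting of the $(m,\Psi)$-theory of $x$ in $p_h$, the direction $i$, and the $(m,\Psi')$-theory of $y$ in $g$.
\end{itemize}
A formula is \emph{$m$-determined} if it has the same truth value in any two nodes with the same $m$-description, taken from any members of $(f_h)$.

\begin{lem}\label{lem:desc}
If every test in $\Theta$ is $0$-determined, then $(f_h)$ is an $(n,\Theta)$-realization.
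\end{lem}
\begin{proof}
Let $m\le n$, let $t$ be the $m$-description of a top node $x$, and let $i$ be a fresh slot of $x$. The theory $t$ gives the letter of $x$ in $p_h$, and hence the set $T$ that closes the slot. All the sketches $g^T_{h'}$ have the same $(m,\Psi')$-theories. So the set of $m$-descriptions of the nodes in $f_h(x,i)$ depends only on $t$ and $i$. Call it $B(t,i)$.

We show by induction on $m\le n$ that formulas of $\Theta$-depth at most $m$ are $m$-determined. For $m=0$, letters are clearly determined, and the tests in $\Theta$ are determined by assumption. For the step, it suffices to show that the $(m+1)$-description of a node $y$ determines the set of $m$-descriptions of its $j$-descendants, and that of its $j$-ancestors.
\begin{itemize}
\item Let $y$ be a top node. Its $j$-ancestors are those in $p_h$. Its $j$-descendants are those in $p_h$, the nodes in their fresh slots, and the nodes in $(y,j)$ if that slot is fresh. The theory of $y$ gives the descriptions of the top nodes among these. The sets $B(t,i)$ give the rest.
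\item Let $y$ lie in the sketch $g$ that fills $(x,i)$. Its $j$-descendants are those in $g$. Its $j$-ancestors are those in $g$, the $j$-ancestors of $x$, and $x$ itself if $j=i$. Their descriptions are determined by $i$ and the theories of $x$ and $y$.
\end{itemize}

Finally, the $n$-descriptions occurring in $f_h$ are the $(n,\Psi)$-theories $t$ occurring in $p_h$, together with the members of the sets $B(t,i)$. They do not depend on $h$. Hence neither do the $(n,\Theta)$-theories occurring in $f_h$.
\end{proof}

Each test $\theta$ has a \emph{top version} $\theta^\top$, which is again a single test:
\[
(\Fp_jZ)^\top=\Fp_j\,\pi^{-1}(Z),\qquad(\EF_jZ)^\top=\EF_jZ'.
\]
Here $Z'$ consists of those $\ell\in E$ such that $\pi(\ell)\in Z$, or some fresh slot of $\ell$ is closed by a set $T$ with $C^T\cap Z\neq\emptyset$. The top version depends on the bottom realizations, but not on $(p_h)$. We put $\Phi^\top=\{\theta^\top:\theta\in\Phi\}$, so that $|\Phi^\top|\le|\Phi|$.

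\begin{lem}\label{lem:transfer}
If $\theta^\top\in\Psi$ and $\theta\in\Psi'$, then $\theta$ is $0$-determined.
\end{lem}
\begin{proof}
Let $\theta=\EF_jZ$. It holds in a top node if and only if $\theta^\top$ holds there in $p_h$, or slot $j$ is fresh and closed by a set $T$ with $C^T\cap Z\ne\emptyset$. It holds in a bottom node if and only if it holds there in the sketch $g$ containing the node.

Let $\theta=\Fp_jZ$. It holds in a top node if and only if $\theta^\top$ holds there in $p_h$. Consider a node of the sketch $g$ that fills $(x,i)$, and let $\ell$ be the letter of $x$ in $p_h$. Then $\theta$ holds in this node if and only if it holds there in $g$, or $\theta^\top$ holds in $x$ in $p_h$, or $j=i$ and $\pi(\ell)\in Z$.
\end{proof}

\subsection{Adding one test}
We now prove Lemma~\ref{lem:step}. Assume $P(n,k)$. Let $\Theta=\Phi\cup\{\theta\}$ with $|\Phi|\le k$, and let $\sigma=(S,D,\Y)$ be in $J$. We need an $(n,\Theta)$-realization of $\sigma$.

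\medskip\noindent\emph{The test is $\theta=\Fp_iZ$.}
Take a decomposition along ${\uparrow}(Z,i)$ with parts in $J$. Using $P(n,k)$, choose first $(n,\Phi)$-realizations of the bottom parts, and then an $(n,\Phi^\top)$-realization of the top part. Glue them. By Lemma~\ref{lem:transfer}, the tests in $\Phi$ are $0$-determined.

By~\eqref{eq:up}, every fresh slot is slot $i$ of a node whose letter in $f_h$ is in $Z$. So $\theta$ is true in all bottom nodes. Again by~\eqref{eq:up}, slot $i$ is closed in every $\ell\in\pi^{-1}(Z)$. So $\theta$ is false in all top nodes. Thus $\theta$ is $0$-determined, and Lemmas~\ref{lem:glue} and~\ref{lem:desc} give the required realization.

\medskip\noindent\emph{The test is $\theta=\EF_iZ$.}
We keep $\Theta$ fixed and argue by induction on $|D\cap Z|$, for all $\sigma\in J$ at once. If $D\cap Z$ is empty, then $\theta$ is false everywhere, and the $(n,\Phi)$-realization given by $P(n,k)$ will do.

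Otherwise choose $z\in D\cap Z$, and a decomposition along ${\downarrow}z$ with parts in $J$. If it is trivial, then its only part has an $(n,\Theta)$-realization by induction, and this also realizes $\sigma$.

Suppose it is nontrivial. The bottom parts have alphabet $D\setminus\{z\}$, so by induction they have $(n,\Theta)$-realizations. Having chosen these, use $P(n,k)$ to get an $(n,\Phi^\top)$-realization of the top part. Glue them, with $\Psi=\Phi^\top$ and $\Psi'=\Theta$. By Lemma~\ref{lem:transfer}, the tests in $\Phi$ are $0$-determined.

In a bottom node, $\theta$ has the same truth value as in the sketch containing that node, and $\theta\in\Psi'$. In a top node, the truth value depends only on its letter $\ell$ in $p_h$:
\begin{itemize}
\item If slot $i$ of $\ell$ is open, then it contains a letter from $\pi^{-1}(z)$, by the definition of the top part. So $\theta$ is true.
\item If slot $i$ is fresh and closed by $T$, then $\theta$ is true if and only if $C^T\cap Z\ne\emptyset$.
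\item If slot $i$ is closed already in $\pi(\ell)$, then it is empty, and $\theta$ is false.
\end{itemize}
Thus $\theta$ is $0$-determined, and we conclude by Lemmas~\ref{lem:glue} and~\ref{lem:desc}. \qed

\section{Completeness}\label{sec:complete}

The remaining implication of Theorem~\ref{thm:main} comes from the following statement.

\begin{prop}\label{prop:complete}
A $(2n+3)$-realizable specification has, along every cut, a decomposition whose parts are all $n$-realizable.
\end{prop}

Let us first see why this is enough. Let $J_n$ be the set of $n$-realizable specifications. These finite sets decrease with $n$, so for large $n$ both $J_n$ and $J_{2n+3}$ equal $\bigcap_mJ_m$. By the proposition, this intersection is stable. It is therefore included in the largest stable set, as required.

We turn to the proof. Fix a cut, a specification $\sigma=(S,D,\Y)$, and a realization $(f_h)_{h\in S}$ whose members are pairwise $\equiv_{2n+3}$-equivalent. All members contain the same letters. If the cut is ${\downarrow}z$ and they do not contain $z$, then they realize $(S,D\setminus\{z\},\Y)$, and we use the trivial decomposition. So for ${\downarrow}z$ we may assume that every $f_h$ contains $z$.

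\subsection{The bottom parts}
Let $D'$ be $D$ for an ancestor cut, and $D\setminus\{z\}$ for the cut ${\downarrow}z$. Marked slots are open, so the sketch in any marked slot of $f_h$ satisfies $(D',\Y)$.

For an $\equiv_n$-class $\gamma$, let $T(\gamma)$ be the set of values of those sketches in $\gamma$ that satisfy $(D',\Y)$. If this set is nonempty, then by its very definition
\begin{equation}\label{eq:bottom}
(T(\gamma),D',\Y)\ \text{ is $n$-realizable.}
\end{equation}

\subsection{Two copies are enough}
Let $p_h=\Top_n(f_h)$, for the marking given by the cut. By Lemma~\ref{lem:antichain}, the forests $p_h$ are pairwise $\equiv_n$-equivalent.

Let $R$ be the finite set of labels that occur in them. A label $e\in R$ consists of a letter $\pi(e)\in D$, a set $I$ of directions that are open in $\pi(e)$, and a class $\gamma_i$ for each $i\in I$. We call $e$ \emph{fresh} if $I\ne\emptyset$. The \emph{sort} of $e$ is obtained from that of $\pi(e)$ by closing each slot $i\in I$ by $T(\gamma_i)$.

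We equip $p_h$ with hidden types. The slots that were closed in $f_h$ keep theirs. A marked slot $(x,i)$ gets the value of $f_h(x,i)$, which belongs to $T(\gamma_i)$.

Now $p_h$ is a sketch in all respects but one: $R$ may have many labels of the same sort, while $\Lambda$ has only two. We must merge labels without losing the witnesses required by $\Y$. The point is that a fresh label stands for a whole sketch that satisfies $\Y$, so it is a witness for every $Y\in\Y$ at once. It can therefore take the place of any other label of its sort. The only witness it may fail to provide is the letter $z$ of the current cut, and the second copy is reserved for that.

\begin{lem}\label{lem:two}
There is a sort-preserving function $\rho:R\to R$ whose image has at most two labels of each sort, and such that for all $e\in R$:
\begin{enumerate}
\item[(a)] $\rho(e)$ is fresh, or $\rho(e)=e$;
\item[(b)] if the cut is ${\downarrow}z$ and $\pi(e)=z$, then $\pi(\rho(e))=z$.
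\end{enumerate}
\end{lem}
\begin{proof}
We treat each sort separately. A label $e$ that is not fresh is determined by the letter $\pi(e)$, and has the same sort as that letter. So if the sort has no fresh label, then it has at most two labels, and we let $\rho$ fix them.

Otherwise, choose a fresh label $e_0$ of the sort. Call $e$ \emph{special} if the cut is ${\downarrow}z$ and $\pi(e)=z$. Send all nonspecial labels of the sort to $e_0$. If some special label of the sort is fresh, choose one such, and send all special labels of the sort to it. If none is fresh, then the sort has at most one special label, and we let $\rho$ fix it.
\end{proof}

\subsection{The top part}
By Lemma~\ref{lem:two}, we can rename the labels in $\rho(R)$ injectively by letters of the same sorts. Let $E\subseteq\Lambda$ be the resulting set, and carry $\pi$ over to $E$. The two meanings of ``fresh'' then agree. For an ancestor cut, condition~\eqref{eq:up} holds for every label in $R$, by the definition of the marking. So $(E,\pi)$ is a decomposition along the cut, and its bottom parts are $n$-realizable by~\eqref{eq:bottom}.

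Let $q_h$ be obtained from $p_h$ by applying $\rho$ and the renaming to all labels, keeping the hidden types. Sorts are preserved, so $q_h$ is a sketch over $E$. A completion of $f_h$ is also a completion of $q_h$, so $q_h$ has value $h$. Since we applied the same function to all labels, the $q_h$ are pairwise $\equiv_n$-equivalent.

It remains to check the witnesses required by the top part. Let $u$ be the whole of $p_h$, or the forest in one of its open slots. Let $\hat u$ be the corresponding forest in $f_h$. It is either the whole of $f_h$, or the forest in an open, unmarked slot of a top node. The nodes of $u$ are the top nodes in $\hat u$.

Let $Y\in\Y$. Some node $y$ of $\hat u$ has a letter from $Y$. If $y$ is a top node, then its label $e$ in $u$ satisfies $\pi(e)\in Y$. Otherwise $y$ lies in a marked slot of a top node of $\hat u$, and that node has a fresh label. In both cases $u$ contains a label $e$ that is fresh or has $\pi(e)\in Y$. By (a), the same is true of $\rho(e)$. So the corresponding forest in $q_h$ contains a letter from $Y^+$.

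Finally, let the cut be ${\downarrow}z$. Then $\hat u$ contains $z$, by our assumption on $f_h$ or because the slot is open and unmarked. No marked slot contains $z$, so every node with letter $z$ is a top node. Thus $u$ contains a label $e$ with $\pi(e)=z$. By (b), the corresponding forest in $q_h$ contains a letter from $\pi^{-1}(z)$.

Hence $(q_h)_{h\in S}$ shows that the top part is $n$-realizable. This proves Proposition~\ref{prop:complete}, and with it Theorem~\ref{thm:main}. \qed

\medskip
The proof also bounds the depth of separating formulas. Let $M$ be the number of specifications. Since $|\Lambda|=2|A|\cdot2^{d|H|}$, the number $M$ is at most triply exponential in $d|H|+|A|$.

\begin{cor}
If two tree languages that are unions of types from $H$ are separable in $\TL$, then they are separable by a formula of depth at most $3\cdot2^M$.
\end{cor}
\begin{proof}
Let $n_k=3(2^k-1)$, so that $n_{k+1}=2n_k+3$. For some $k\le M$ we have $J_{n_k}=J_{n_{k+1}}$. This set is stable by Proposition~\ref{prop:complete}, so it equals $\bigcap_mJ_m$ by Proposition~\ref{prop:correct}. If the languages are separable, it follows that no tree of one is $\equiv_{n_k}$-equivalent to a tree of the other. Now apply Lemma~\ref{lem:sep}.
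\end{proof}

\section{Two-variable logic}\label{sec:fo2}

Part (1) of Theorem~\ref{thm:intro} is Corollary~\ref{cor:dec} for $d=1$. The other parts follow by effective translations. The first one adapts the method used for words in~\cite{evw}, and gives part (2).

\begin{lem}\label{lem:fo2}
On ranked trees, $\TL$ defines the same languages as two-variable logic with equality, labels and $<_1,\dots,<_d$. This remains true if counting quantifiers $\exists^{\ge m}$ are allowed.
\end{lem}
\begin{proof}
The translation from $\TL$ is immediate. Conversely, we translate by induction each formula with at most one free variable. The case to consider is $\exists^{\ge m}y\,\varphi(x,y)$. Here $\varphi$ is a boolean combination of binary atoms and of formulas with at most one free variable, which are already translated.

We distinguish cases according to the truth values of those formulas that do not depend on $y$. We then divide the nodes $y$ into classes: $x$ itself, the $i$-ancestors and the $i$-descendants of $x$ for each $i$, and the nodes incomparable with $x$. Within each class, $\varphi$ reduces to a temporal formula $\psi$ about $y$. So it suffices to express that at least $m$ nodes of a given class satisfy $\psi$.

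This is trivial for $x$ itself. For the other classes we define formulas $U_i^m$, $D_i^m$ and $N^m$, respectively. All are $\true$ for $m=0$, and $D_i^1=\EF_i\psi$. In the remaining cases,
\begin{align*}
U_i^m&=\Fp_i(\psi\land U_i^{m-1}),\\
D_i^m&=\EF_i\bigvee\Big(\psi^{c}\land\bigwedge_jD_j^{m_j}\Big),\\
N^m&=\bigvee_i\ \Fp_i\bigvee\Big(N^{m_0}\land\bigwedge_{j\ne i}D_j^{m_j}\Big).
\end{align*}
In the second line, the disjunction ranges over $c+\sum_jm_j=m$ with $c\in\{0,1\}$ and all $m_j<m$, where $\psi^0=\true$ and $\psi^1=\psi$. In the third line, the inner disjunction ranges over $m_0+\sum_{j\ne i}m_j=m$ with $m_0<m$.

Each formula clearly implies that there are $m$ witnesses. For the converse, the first formula moves to the lowest witness. The second moves to the closest common ancestor of the witnesses. As the tree is ranked, this node lies in slot $i$, and the witnesses are not all in one of its slots. The third moves to the lowest proper ancestor of $x$ that has a witness below it. As the tree is ranked, the witnesses below this ancestor are not in the slot that contains $x$. The other witnesses are incomparable with it.
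\end{proof}

For part (3), consider ordered trees in which each node has at most $d$ children, with the descendant order $<_v$ and the sibling order $<_h$. Following an idea from~\cite{ps}, we treat a group of siblings as a single unit.

Given such a tree $t$, define a ranked tree $\hat t$. Its nodes are the sibling groups of $t$, where the root forms a group by itself. The label of a group is the word formed by the labels of its members. Its slot $i$ holds the tree rooted at the group of children of its $i$-th member, and is empty if there are no such children. The set of trees $\hat t$ is regular, and $t$ is MSO-interpretable in $\hat t$. So if $L$ is regular, then $\hat L=\{\hat t:t\in L\}$ is effectively regular.

\begin{lem}
Languages $L_1,L_2$ are separable in $\FO(<_v,<_h)$, with or without counting, if and only if $\hat L_1,\hat L_2$ are separable in $\TL$.
\end{lem}
\begin{proof}
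A node of $t$ is a pair $(g,i)$ of a group and a position in it. We have $(g,i)<_v(g',j)$ if and only if $g<_ig'$. We have $(g,i)<_h(g',j)$ if and only if $g=g'$ and $i<j$. A case distinction on positions turns a two-variable sentence about $t$ into one about $\hat t$, and Lemma~\ref{lem:fo2} applies.

Conversely, for $\psi$ in $\TL$ we write a two-variable formula $\psi'(x)$ saying that the group of $x$ satisfies $\psi$. The position of $x$ and the label of its group are definable with two variables and $<_h$. The formula $(\EF_i\psi)'$ says that the $i$-th member of the group of $x$ has a proper descendant satisfying $\psi'$. The formula $(\Fp_i\psi)'$ says that $x$ has a proper ancestor in position $i$ that satisfies $\psi'$. Finally, we evaluate in the root.
\end{proof}

This completes the proof of Theorem~\ref{thm:intro}. We add one application, using the known link between separation and interpolation~\cite{kwz}. Let the labels be sets of propositions. An \emph{interpolant} for $\varphi$ and $\psi$ is a formula $\chi$ that uses only their common propositions and satisfies $\varphi\models\chi\models\psi$. Equivalently, $\chi$ separates the projections onto the common propositions of the languages defined by $\varphi$ and $\neg\psi$. Projections of regular languages are regular, so we get:

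\begin{cor}
For each logic and class of trees in Theorem~\ref{thm:intro}, it is decidable whether two MSO sentences have an interpolant in that logic.
\end{cor}

\section{Closing remarks}

We have shown that separation, and hence definability, is decidable over infinite trees for two-way unary temporal logic, and for two-variable logic in two signatures. Infinite paths needed no special treatment: they are dealt with entirely by Facts~\ref{fact:rabin} and~\ref{fact:comp}.

Our argument does not answer the following questions about infinite trees.
\begin{itemize}
\item Can the child relation be added? The test ``some child has label $a$'' may change its value arbitrarily often along a path, so a bounded number of cuts does not make it trivial.
\item What happens for $\FO(<_v,<_h)$ when the degree is unbounded, as it is for the finite trees of~\cite{ps}? What happens for two-variable logic with $<_v$ alone?
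\item What is the exact complexity? We have made no attempt to reduce the number of specifications.
\end{itemize}

\end{document}
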